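# Low-complexity geodesic spanners from two trees

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be a set of $n\ge2$ sites in a simple polygon $P$ with $m$ vertices. Write $\pi(p,q)$ for the geodesic (shortest path in $P$) from $p$ to $q$, and $d(p,q)$ for its length. This path is unique and polygonal, and it bends only at vertices of $P$.

A *geodesic $t$-spanner* is a graph $G$ on $S$ whose edges, called *links*, are geodesics, and in which $d_G(p,q)\le t\,d(p,q)$ for all sites $p,q$. Its *complexity* is the total number of segments in its links. We give a short proof of the main theorem of de Berg, van Kreveld and Staals [1].

**Theorem 1.** For every fixed integer $k\ge1$ there is a geodesic $2\sqrt2\,k$-spanner with $O(n\log^2n)$ links and complexity $O(mn^{1/k}+n\log^2n)$. It can be built in $O(n\log^2n+m\log n+K)$ time. Here $K$ is the output size, whether links are reported by their endpoints or as explicit paths.

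**Previous work.** The proof in [1] repeatedly finds a balanced chord, computes the geodesic projections of the sites onto it, and bounds the detour through those projections. A second recursion along the chord groups the sites by a shortest-path tree. The complexity bound comes from enclosing the groups in nearly disjoint polygonal regions and solving two nested recurrences. De Berg, Ophelders, Parada, Staals and Wulms [2] recast the inner recursion as a spanner for trees. They still construct these trees, and must then bound the complexity of the links in the polygon.

Both papers also obtain stretch $2k+\varepsilon$, but only for *relaxed* spanners, whose links need not be geodesics. (The full version of [1] withdraws the conference version's argument for this stretch.) If complexity is ignored, $O(n)$ links suffice for stretch $2+\varepsilon$ [3].

**What is new.** We replace the polygon, once and for all, by the two trees of its vertical and horizontal chords, and we decompose these trees independently. One observation, that a geodesic never returns to a chord, then controls both stretch and complexity. There are no projections, group regions or recurrences, and the links are chosen without computing a single geodesic distance.

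Sections 2 and 3 contain this proof. Section 4 writes out the links as explicit paths within the time bound, a step that [1] does not spell out. Section 5 is not needed for Theorem 1. It shows that the same construction removes the word "relaxed".

**Theorem 2.** For every fixed $\varepsilon>0$, Theorem 1 holds with stretch $2k+\varepsilon$. All links are geodesics.

Two-tree coordinates are known for rectilinear polygons; see Bandelt, Chepoi and Eppstein [4]. The tournament in Section 3 is the grouping scheme of [1], and the use of finitely many directions in Section 5 also comes from [1]. We do not treat the separate results of [1] on polygons with holes and on lower bounds.

**Conventions.** Let $V$ be the set of all sites and polygon vertices. As in [1], the points of $V$ have distinct $x$-coordinates and distinct $y$-coordinates. A symbolic infinitesimal rotation ensures this. Logarithms are binary, and we use $n\log(n+m)=O(n\log n+m)$.

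## 2. Two trees

A *chord* is a connected component of the intersection of $P$ with a line. Contract every vertical chord to a point, and call the resulting space $X$.

Concretely, the vertical chords through the points of $V$, called *walls*, cut $P$ into trapezoids, some of which may be triangles. Each wall becomes a node of $X$. Each trapezoid becomes an edge, whose length we define to be its width. The graph $X$ is a tree, because a vertical chord through the interior of a trapezoid separates $P$. Each wall contains exactly one point of $V$ and borders at most three trapezoids. So $X$ is a tree on the node set $V$, of maximum degree at most three.

Horizontal chords give a second tree $Y$ on $V$ in the same way. For $p,q\in P$, let $X[p,q]$ be the path in $X$ between their images and $d_X(p,q)$ its length. Define $Y[p,q]$ and $d_Y(p,q)$ likewise.

**Lemma 3.** The image of $\pi(p,q)$ in $X$ traverses $X[p,q]$ without backtracking, and likewise in $Y$. In particular, every bend of $\pi(p,q)$ is a node of both $X[p,q]$ and $Y[p,q]$, and
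$$d(p,q)\le d_X(p,q)+d_Y(p,q)\le\sqrt2\,d(p,q).\tag{1}$$

*Proof.* If a geodesic contains two points of a chord, it follows the chord between them, since a straight segment is shortest. So its image in $X$ never returns to a point it has left, and must be the tree path. The same holds in $Y$.

A segment of $\pi(p,q)$ with displacement $(\Delta x,\Delta y)$ therefore contributes $|\Delta x|+|\Delta y|$ to $d_X(p,q)+d_Y(p,q)$. This is between $1$ and $\sqrt2$ times its length. ∎

## 3. The spanner

**Pieces.** We use the standard centroid decomposition. The whole tree $X$ is the *piece* of level $0$. In each piece $A$, choose a *centre*: a node $a$ such that every component of $A-a$ contains at most half of the sites of $A$. (Root $A$ and take a deepest node whose subtree contains more than half.) The components containing at least two sites are pieces of the next level.

The pieces of level $i$ are disjoint subtrees with at most $n/2^i$ sites each, so there are at most $\log n$ levels. For distinct sites $p,q$,
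$$\text{the last piece containing both }p\text{ and }q\text{ has its centre on }X[p,q],\tag{2}$$
since otherwise they would share a piece of the next level. Decompose $Y$ in the same way.

**Cells.** A piece $A$ of $X$ and a piece $B$ of $Y$ that share at least two sites define a *cell* $C=S\cap A\cap B$. Let $a,b$ be their centres. Within this cell, give each site the weight
$$w(p)=d_X(p,a)+d_Y(p,b).$$
By (1) and the triangle inequality in the two trees,
$$d(p,q)\le w(p)+w(q)\qquad\text{for all }p,q\in C.\tag{3}$$

**Tournaments.** Fix a root and a preorder of $X$. For each cell $C$, list its sites in this order, put $g=\lceil |C|^{1/k}\rceil$, and play $k$ rounds as follows.

> Cut the list into consecutive blocks of $g$ sites, the last possibly shorter. In each block, link a site of least weight to all the others, and delete those others from the list.

Since $g^k\ge|C|$, exactly one site survives. The graph $G$ consists of the links from all cells.

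**Lemma 4.** For any choice of weights in the cells satisfying (3):

(a) $G$ has at most $n\log^2n$ links;

(b) $d_G(p,q)\le2k\,(w(p)+w(q))$ for any two sites $p,q$ of a cell;

(c) only $O(k^3n^{1/k})$ links bend at any given vertex $v$ of $P$.

*Proof.* (a) A cell $C$ creates $|C|-1$ links, and each site lies in at most $\log^2n$ cells.

(b) From $p$, move to the site that eliminated it, and repeat. This reaches the survivor along at most $k$ links. Weights never increase on the way, so by (3) each link has length at most $2w(p)$. Do the same from $q$.

(c) Suppose a link $pq$ of the cell $C=S\cap A\cap B$ bends at $v$. By Lemma 3,
$$v\in X[p,q]\subseteq A\qquad\text{and}\qquad v\in Y[p,q]\subseteq B.$$
Hence, for each pair of levels $(i,j)$, at most one cell contributes. Its size is at most $n2^{-\max(i,j)}\le n2^{-(i+j)/2}$.

Moreover, $p$ and $q$ are separated in $X$ by one of the at most three edges at $v$. One side of a tree edge is an interval of the preorder. In each round, at most two blocks have sites both inside and outside a given interval. So at most $6k$ blocks of this cell contribute, each with at most $g-1\le|C|^{1/k}$ links. The total is at most
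$$\sum_{i,j\ge0}6k\left(n2^{-(i+j)/2}\right)^{1/k}=\frac{6k\,n^{1/k}}{(1-2^{-1/(2k)})^2}=O(k^3n^{1/k}).\qquad∎$$

**Proof of Theorem 1.** Part (a) bounds the number of links. The complexity is the number of links plus the number of bends, which is $O(n\log^2n+mn^{1/k})$ by (a) and (c).

For the stretch, let $p,q$ be distinct sites, and take the last piece containing both in each tree. By (2), the centres lie on $X[p,q]$ and $Y[p,q]$. In the cell of these two pieces,
$$w(p)+w(q)=d_X(p,q)+d_Y(p,q)\le\sqrt2\,d(p,q).$$
So (b) gives stretch $2\sqrt2\,k$.

For the running time, the vertical and horizontal trapezoidal decompositions of $P$ can be computed in $O(m)$ time [5]. After $O(m)$ further preprocessing, they support point location in $O(\log m)$ time [6]. Locating the sites and sorting them within trapezoids gives $X$ and $Y$ in $O(m+n\log n)$ time.

The pieces, their centres and the distances to those centres take $O(n+m)$ time per level. For each pair of levels, stably bucket-sort the preorder list of $S$ by the two piece numbers. This produces the ordered cells in $O(n)$ time, and their tournaments take $O(n)$ time as well. A final radix sort removes duplicate links.

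Thus the endpoints of all links are found in $O(n\log^2n+m\log n)$ time. If explicit paths are wanted, apply Lemma 5 below. ∎

## 4. Writing out the paths

One two-point query [7] per link would cost an extra $O(\log m)$ time per link. A doubling search removes this overhead. We use three classical facts.

- **Shortest-path maps [5, 6, 8].** A simple $N$-gon with a target point can be preprocessed in $O(N)$ time so that the first segment of the geodesic to the target is found in $O(1)$ time from a vertex, and in $O(\log N)$ time from any point.
- **Funnels [8, 9].** The geodesics from $p$ to the two ends of a segment $\lambda\subseteq P$ coincide up to an *apex* and then diverge. Prolong to $\lambda$ each subsequent segment that ends at a bend. This cuts $\lambda$ into intervals: one for the apex and, in order on either side of it, one for each later bend. For $z$ in the interval of $u$, the geodesic $\pi(p,z)$ is $\pi(p,u)$ followed by $uz$. The function $d(p,\cdot)$ is convex on $\lambda$ [10].
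- **Lowest common ancestors [11].** These can be found in $O(1)$ time after linear preprocessing of a tree.

**Lemma 5.** After $O(n\log^2n+m\log n)$ preprocessing, the geodesic between any two sites can be written out in time proportional to its number $\ell$ of segments.

*Proof.* Let $A$ be a piece of $X$, and let $\lambda$ be the wall of its centre. The trapezoids incident with nodes of $A$ form a simple polygon with $O(|A|)$ vertices. It is cut off from $P$ by vertical segments, so geodesics between its points stay inside it. Build its shortest-path maps for the two ends of $\lambda$, and query them with the sites of $A$. This costs $O(m+n\log n)$ per level. From any site of $A$ we can now walk towards either end of $\lambda$ in $O(1)$ time per segment.

Given $p,q$, find the last piece containing both by a lowest-common-ancestor query in the hierarchy of pieces. By (2) and Lemma 3, $\pi(p,q)$ meets the corresponding wall $\lambda$. It has no vertical segment, so it meets $\lambda$ in a single point $z^*$. This point is the unique minimiser of the convex function $f=d(p,\cdot)+d(q,\cdot)$ on $\lambda$.

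For $s=1,2,4,\dots$, walk up to $s$ segments from $p$ towards each end of $\lambda$. By the funnel description, this gives $d(p,z)$ on the interval where $\pi(p,z)$ has at most $s$ segments, as a sorted list of $O(s)$ expressions $d(p,u)+|uz|$. Do the same for $q$ and merge the lists. We obtain $f$ on a possibly empty interval $J$, and minimise it there in $O(s)$ time.

If the minimiser is interior to $J$ relative to $\lambda$, then by convexity it is $z^*$, and we read $\pi(p,z^*)$ and $\pi(q,z^*)$ off the walks. Geodesics from $p$ or $q$ to points of $\lambda$ near $z^*$ have at most $\ell+1$ segments. So the search succeeds once $s\ge\ell+1$, and takes $O(\ell)$ time in total. ∎

## 5. Proof of Theorem 2

We change only the second tree and the weights. Put $\delta=\varepsilon/(4k)$. For each multiple $\theta$ of $\delta$ in $(-\pi/2,\pi/2)$, let $Y_\theta$ be the tree of chords making angle $\theta$ with the $x$-axis. The symbolic rotation gives general position for all these directions. The statements of Lemma 3 about images and bends hold for $Y_\theta$, and hence so does Lemma 4.

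**Construction.** Let $A$ be a piece of $X$ with centre $a$, and let $\lambda$ be the wall of $a$. This wall maps injectively onto a path in $Y_\theta$. For $v\in V$, let $v'\in\lambda$ be the point whose image is nearest to $v$ in $Y_\theta$. We play two kinds of tournament.

1. For each $\theta$, each $A$, and each piece $B$ of $Y_\theta$ with centre $b$, play on $S\cap A\cap B$ with weights $w(p)=d(p,p')+|p'b'|$.
2. For each $A$, play on $S\cap A$ with weights $w(p)=d(p,a)$.

In each tournament the weights are lengths of paths in $P$ to a common point, so (3) holds. The second kind is the case $Y=X$, restricted to cells with $B=A$. Lemma 4 therefore gives the same size and complexity bounds as before, multiplied by the $O(1+k/\varepsilon)$ directions.

The image of $v'$ is the median in $Y_\theta$ of $v$ and the two ends of $\lambda$. Once those ends have been located, it takes $O(1)$ lowest-common-ancestor queries to find. Each direction requires $O(n\log n)$ geodesic distances, as does the second kind of tournament. Each distance takes $O(\log m)$ time after $O(m)$ preprocessing [5, 7]. Lemma 5 applies unchanged, so the time bound holds.

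**Stretch.** Given distinct sites $p,q$, let $A$ be the last piece of $X$ containing both. Then $\pi(p,q)$ meets $\lambda$ at a point $z$. If $z=a$, the second kind of tournament gives stretch $2k$.

Otherwise $z\notin V$, so $z$ is interior to a segment of $\pi(p,q)$. Let $\varphi\in(-\pi/2,\pi/2)$ be the angle of this segment, and round it towards zero to a multiple $\theta$ of $\delta$. Let $B$ be the last piece of $Y_\theta$ containing $p$ and $q$. Both $b$ and the image of $z$ lie on $Y_\theta[p,q]$, so both $b'$ and $z$ lie between $p'$ and $q'$ on $\lambda$. Hence
$$w(p)+w(q)=\bigl(d(p,p')+|p'z|\bigr)+\bigl(d(q,q')+|q'z|\bigr).$$
Since $2k(1+2\delta)=2k+\varepsilon$, Lemma 4(b) and symmetry reduce the theorem to
$$d(q,q')+|q'z|\le(1+2\delta)\,d(q,z).\tag{4}$$

This is trivial if $q'=z$. Otherwise, after a reflection and a half-turn if necessary, $0\le\theta\le\varphi<\theta+\delta$ and $q'$ lies above $z$. The tree path $Y_\theta[z,q]$ passes through the image of $q'$. So $\pi(z,q)$ meets the chord of angle $\theta$ through $q'$ at some point $s$, and the two-segment path $zq's$ lies in $P$.

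The geodesic $\pi(z,s)$ stays in the triangle $zq's$. Indeed, Lemma 3 in a generic direction shows that every chord of that direction met by $\pi(z,s)$ is also met by the path $zq's$. A point outside the triangle, however, lies on a generic line that misses the triangle.

The geodesic leaves $z$ along the line of angle $\varphi$, so this line meets the side $q's$. Since $\varphi\ge\theta$, it does so to the right of $\lambda$. Thus the triangle has angle $\pi/2+\theta$ at $q'$ and angle at most $\varphi-\theta<\delta$ at $s$. Its altitude from $q'$ has its foot on $zs$ and has length at most $\delta|q's|\le\delta|zs|$. Therefore
$$|sq'|+|q'z|\le(1+2\delta)|sz|\le(1+2\delta)\,d(s,z).$$
Together with $d(q,q')\le d(q,s)+|sq'|$ and $d(q,s)+d(s,z)=d(q,z)$, this proves (4). ∎
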